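# A short proof of the Baudoin–Coutin theorem on self-similar fractional Brownian motions on Lie groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Baudoin and Coutin proved that fractional Brownian motion on a connected Lie group is self-similar under automorphisms if and only if the group is $\mathbb R^d$. When the driving vectors need not form a basis, they proved that self-similarity forces the generated subgroup to be a Carnot group. We deduce both theorems from a comparison of two Gaussian variances, without structure theory, the Chen–Strichartz formula or a support theorem. The proof works for every Hurst parameter $H>1/4$. It needs only one scale and only the laws at single times.

## 1. Results

Let $G$ be a connected Lie group with identity $e$ and Lie algebra $\mathfrak g$. Regard $V_1,\dots,V_d\in\mathfrak g$ as left-invariant vector fields. Let $B$ be a $d$-dimensional fractional Brownian motion with Hurst parameter $H\in(1/4,1)$, and let $X$ solve the rough differential equation

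$$dX_t=\sum_{i=1}^d V_i(X_t)\,dB^i_t,\qquad X_0=e. \tag{1}$$

For a matrix group this reads $dX_t=X_t\sum_iV_i\,dB_t^i$. The self-similarity property of Baudoin and Coutin [BC] is the following.

**(S)** There is a continuous family $(\Delta_c)_{c>0}$ of Lie group automorphisms of $G$, with $\Delta_{cc'}=\Delta_c\circ\Delta_{c'}$ and $\lim_{c\to0}\Delta_c g=e$ for all $g$, such that for every $c>0$ the processes $(X_{ct})_{t\ge0}$ and $(\Delta_cX_t)_{t\ge0}$ have the same law.

It clearly implies a weaker property.

**(W)** There are one number $c\in(0,1)$ and one Lie group automorphism $\Delta$ of $G$ such that, for each sufficiently small $t>0$, the random variables $X_{ct}$ and $\Delta X_t$ have the same law.

**Theorem 1.** *Suppose that $V_1,\dots,V_d$ is a basis of $\mathfrak g$. Then each of* (S) *and* (W) *is equivalent to $G\cong(\mathbb R^d,+)$.*

For an arbitrary family $V_1,\dots,V_d$, define the subspaces

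$$\mathcal V_1=\operatorname{span}(V_1,\dots,V_d),\qquad \mathcal V_{k+1}=[\mathcal V_1,\mathcal V_k],\qquad \mathfrak k=\sum_{k\ge1}\mathcal V_k .$$

The Jacobi identity gives $[\mathcal V_i,\mathcal V_j]\subset\mathcal V_{i+j}$, so $\mathfrak k$ is a subalgebra. Let $K$ be the corresponding connected Lie subgroup, which is generated by the one-parameter groups $\exp(\mathbb RV_i)$. As usual, $K$ is a *Carnot group with layers $\mathcal V_k$* if it is simply connected and the sum $\sum_k\mathcal V_k$ is direct. Only finitely many layers are then nonzero.

**Theorem 2.** *Let $V_1,\dots,V_d$ be arbitrary. If* (W) *holds, then $K$ is a Carnot group with layers $\mathcal V_k$. Conversely, if $K$ is such a group, then $X$ satisfies* (S) *as a process in $K$.*

### Previous work

The equivalence of (S) with $G\cong\mathbb R^d$ is the main theorem of [BC] (Theorem 3.4). Theorem 2, with (S) in place of (W), is their Theorem 3.9 and Proposition 3.8. They treat matrix groups and $H>1/3$. They remark that the results extend to general Lie groups and should hold for $H>1/4$. Numbering and comparisons here refer to the arXiv version of [BC]. Abbassi [A] later studied the analogous question for Lévy processes.

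The proof in [BC] is the only earlier proof I know. It has five steps:

1. Write the differentials of the $\Delta_c$ in terms of an infinitesimal generator.
2. Invoke the theorem that a connected Lie group with an expanding automorphism is nilpotent and simply connected.
3. Establish the Chen–Strichartz formula for $\log X_t$, using the Baker–Campbell–Hausdorff formula and iterated integrals of all orders.
4. Analyse the resulting identity in law as $c\to\infty$ and as $c\to0$.
5. Apply a support theorem for the fractional Brownian rough path.

### What is new

The new step is to apply the scaling identity at small times, where $X$ is Gaussian to first order. This shows that the differential of $\Delta$ multiplies all lengths in $\mathcal V_1$ by exactly $c^H$. When $\mathcal V_1=\mathfrak g$, the norm of the Lie bracket must therefore scale both by $c^H$ and by $c^{2H}$, so it vanishes.

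None of the five steps above is needed. The same argument gives the weaker hypothesis (W) and covers all connected Lie groups and all $H>1/4$.

Some ingredients are known, and I reprove them where they are used. The small-time Gaussian limit appears in [BC, Proposition 3.1], but is not used there for the global theorems. Separating layers by eigenvalue moduli, and using a contraction to pass from local to global statements, are standard ideas for contractive automorphisms; see Siebert [Si] and the survey [L]. The first of these ideas also ends the proof of [BC, Theorem 3.9].

## 2. The meaning of the equation

Rough path theory is needed only to construct $X$. We recall the standard construction.

Fix $\alpha$ with $\max(1/4,H/2)<\alpha<H$. For a word $I=(i_1,\dots,i_k)$ of length $|I|=k\le3$, let $B^I_{s,t}$ be the corresponding iterated integral of $B$ over $[s,t]$. It is the limit in probability of the iterated integrals of piecewise linear interpolations of $B$, as the mesh tends to zero. Almost surely, $B^I_{s,t}=O(|t-s|^{\alpha|I|})$ on bounded intervals [CQ, FV2].

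A solution of (1) is a continuous path starting at $e$ such that, for every smooth $f:G\to\mathbb R$,

$$f(X_t)=f(X_s)+\sum_{1\le|I|\le3}(V_{i_1}\cdots V_{i_k}f)(X_s)\,B^I_{s,t}+o(t-s), \tag{2}$$

uniformly for $s<t$ in bounded intervals. This is Davie's formulation [D], written with test functions as in [Ba]. It gives the same solution as Lyons's formulation [LQ], which is used in [BC]; see [FV1]. The solution exists, is unique, and is a measurable function of the family $(B^I)$. It does not explode because, by left invariance, the local existence time does not depend on the starting point.

Put $Z_t=\sum_iB^i_tV_i$ and take $s=0$ in (2). Since $2\alpha>H$ and $H<1$, we get, almost surely,

$$f(X_t)=f(e)+df_e(Z_t)+o(t^H)\qquad(t\to0). \tag{3}$$

This is the only property of $X$ that we use in drawing conclusions from (W).

## 3. Proof of Theorem 1

The following lemma holds for any family $V_1,\dots,V_d$. Consider the ellipsoid

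$$E=\Big\{\sum_i a_iV_i:\ \sum_i a_i^2\le1\Big\}\subset\mathfrak g .$$

**Lemma.** *Assume* (W), *and put $\delta=d\Delta_e$ and $\lambda=c^H\in(0,1)$. Then $\delta E=\lambda E$.*

*Proof.* Let $\xi$ be a linear form on $\mathfrak g$. For every $t>0$, the variable $t^{-H}\xi(Z_t)$ is a centred Gaussian with standard deviation

$$\sigma(\xi)=\Big(\sum_i\xi(V_i)^2\Big)^{1/2}=\max_{E}\xi .$$

Choose a smooth $f$ with $f(e)=0$ and $df_e=\xi$. Apply (3) to $f\circ\Delta$ and to $f$. As $t\to0$, we obtain the limits in law

$$t^{-H}f(\Delta X_t)\longrightarrow N\big(0,\sigma(\xi\circ\delta)^2\big),\qquad t^{-H}f(X_{ct})\longrightarrow N\big(0,\lambda^2\sigma(\xi)^2\big).$$

By (W) these limits coincide. Thus $\sigma(\xi\circ\delta)=\lambda\sigma(\xi)$, that is, $\max_{\delta E}\xi=\max_{\lambda E}\xi$. Two compact convex sets on which every linear form has the same maximum are equal. ∎

Since $\Delta$ is an automorphism, we also have

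$$\delta[x,y]=[\delta x,\delta y],\qquad \Delta(\exp x)=\exp(\delta x). \tag{4}$$

*Proof of Theorem 1.* Assume (W). As the $V_i$ form a basis, $E$ is the unit ball of a norm on $\mathfrak g$. The lemma says that $|\delta x|=\lambda|x|$ for all $x$.

Let $M=\max_{x,y\in E}|[x,y]|$. For $x,y\in E$ attaining this maximum,

$$\lambda M=|\delta[x,y]|=|[\delta x,\delta y]|\le\lambda^2M .$$

Since $0<\lambda<1$, we get $M=0$. So $\mathfrak g$ is abelian. As $G$ is connected, $\exp:(\mathfrak g,+)\to G$ is then a surjective homomorphism and a local diffeomorphism.

Suppose that $\exp x=e$. Then $\exp(\delta^nx)=e$ for all $n\ge0$ by (4), and $\delta^nx\to0$. Since $\exp$ is injective near $0$, we have $\delta^nx=0$ for large $n$, so $x=0$. Hence $\exp$ is an isomorphism and $G\cong\mathbb R^d$.

Conversely, if $G=\mathbb R^d$, then $X=Z$, and (S) holds with $\Delta_cx=c^Hx$. Finally, (S) implies (W). ∎

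## 4. Proof of Theorem 2

Assume (W), and keep the notation of the lemma.

**The sum of the layers is direct.** Put $E_1=E$ and $E_{k+1}=\{[x,y]:x\in E,\ y\in E_k\}$. The set $E_k$ is bounded and spans $\mathcal V_k$. The lemma and (4) give, by induction,

$$\delta E_k=\lambda^kE_k .$$

So $\lambda^{-k}\delta$ maps $\mathcal V_k$ onto itself. Its positive and negative powers are uniformly bounded there, as one sees by applying them to a basis contained in $E_k$. Every complex eigenvalue of $\delta|_{\mathcal V_k}$ therefore has modulus $\lambda^k$.

The numbers $\lambda^k$ are distinct, and invariant subspaces with pairwise disjoint spectra are linearly independent. Hence $\mathfrak k=\bigoplus_k\mathcal V_k$. All these eigenvalues have modulus less than $1$, so also $\delta^n\to0$ on $\mathfrak k$.

**$K$ is simply connected.** We use the Lie group topology of $K$. Every $g\in K$ is a finite product of exponentials of elements of $\mathfrak k$. By (4), $\Delta$ therefore restricts to a Lie group automorphism of $K$, and $\Delta^ng\to e$ for every $g\in K$.

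Let $U$ be an open neighbourhood of $0$ in $\mathfrak k$ that $\exp$ maps diffeomorphically onto an open subset of $K$. Since $\exp=\Delta^{-n}\circ\exp\circ\,\delta^n$, it also maps $\delta^{-n}U$ diffeomorphically onto $\Delta^{-n}(\exp U)$.

Any two given points of $\mathfrak k$ lie in $\delta^{-n}U$ for large $n$. Any given point of $K$ lies in $\Delta^{-n}(\exp U)$ for large $n$. So $\exp:\mathfrak k\to K$ is a bijective local diffeomorphism, and $K$ is simply connected.

**The converse.** The solution of (1) in $K$ also solves (1) in $G$, so $X$ is a process in $K$. Suppose that $K$ is a Carnot group with layers $\mathcal V_k$.

Multiplication by $c^{kH}$ on $\mathcal V_k$ defines an automorphism of $\mathfrak k$. Since $K$ is simply connected, this is the differential of an automorphism $\Delta_c$ of $K$. By (4), the family $(\Delta_c)$ is continuous and multiplicative, and $\Delta_cg\to e$ as $c\to0$.

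We have $V_i(f\circ\Delta_c)=c^H(V_if)\circ\Delta_c$. Thus $(\Delta_cX_t)$ satisfies (2) with the driving family $(c^{H|I|}B^I_{s,t})$, while $(X_{ct})$ satisfies (2) with $(B^I_{cs,ct})$. These families are the iterated integrals of $(c^HB_t)$ and of $(B_{ct})$, so they have the same law. By uniqueness, the two solutions have the same law. ∎

## 5. Two remarks on the statements

**Automorphisms cannot be replaced by diffeomorphisms.** Let $G=\mathbb C\times\mathbb R$ with the noncommutative product $(z,\theta)(z',\theta')=(z+e^{i\theta}z',\theta+\theta')$. For $H=1/2$ and the standard basis,

$$X_t=\Big(\int_0^te^{iB^3_s}\,d(B^1_s+iB^2_s),\ B^3_t\Big).$$

The Itô and Stratonovich integrals agree here by independence. By Lévy's characterization, $X$ is a standard Brownian motion in $\mathbb R^3$. It is therefore self-similar under the diffeomorphisms $x\mapsto\sqrt c\,x$.

The Euclidean metric is left-invariant on this group. So flatness alone does not imply commutativity, and the heat-kernel sketch for $H=1/2$ in [BC, Remark 3.5] needs a further argument at its last step.

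**The definition of a Carnot group.** We have used the standard definition. In [BC] it is written with $[\mathcal V_i,\mathcal V_j]=\mathcal V_{i+j}$, which must be read as an inclusion when $i,j\ge2$. Indeed, the free nilpotent group of rank $2$ and step $4$, driven along its two generators, satisfies (S) by Theorem 2. Yet it has $[\mathcal V_2,\mathcal V_2]=0\ne\mathcal V_4$.
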